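\documentclass[11pt]{article}
\pdfoutput=1
\usepackage{jheppub}

\begin{document}

\title{\boldmath Cardy-like asymptotics of the 4d $\mathcal{N}=4$ index on the $W$ wings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{On half of the space of flavor phases, the $W$ wings, the holonomies of the SU($N$) $\mathcal N=4$ index repel in the Cardy-like limit, and the asymptotics has been determined only at low rank. We treat arbitrary rank. The fastest growth exponent on the $W$ wings is at most $(N^2+8)/(8N^2-8)$ times the fastest blackhole exponent, with equality for even $N$. For every $C\ge2$ we find an $N$-independent open set on which the $C$-center saddle dominates whenever $C$ divides $N$, and we evaluate the index there with exponentially small relative error. We also disprove two standard expectations. On the same sets, for large $N$ not divisible by $C$, the dominant holonomy configurations suffer completely destructive interference. Near the edges of the wings, the $C$-center configurations fail to minimize the large-$N$ holonomy potential.}

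\maketitle \flushbottom

\section{Introduction}

With complex fugacities, the superconformal index \cite{KMMR} of the 4d $\mathcal N=4$ theory accounts for the entropy of BPS AdS$_5$ blackholes \cite{HHZ,CKKN,BM}. In the Cardy-like limit of Choi, Kim, Kim, and Nahmgoong (CKKN) \cite{CKKN}, the index becomes an integral over $N$ holonomies with a pairwise potential.

Ardehali \cite{A} showed that the space of flavor phases splits into two halves (see also \cite{Honda}). On the $M$ wings the holonomies condense, and the blackhole entropy function follows. On the $W$ wings every pair prefers to be antipodal, which is impossible for $N>2$. Problem~1 of \cite{A} asks for the asymptotics on the $W$ wings, and specifically for a proof that the fastest growth there is slower than on the $M$ wings.

The $M$ wings are now understood up to exponentially small error \cite{GHLP1,AM,AH}. On the $W$ wings, Ardehali, Hong, and Liu \cite{AHL} studied low ranks and identified partially deconfined \emph{$C$-center} phases, with $C$ equal and equally spaced clusters of holonomies. They conjectured that these phases give the large-$N$ answer everywhere. Ardehali and Murthy \cite{AM} stated the corresponding conjecture for the extrema of the potential. The contributions of individual $C$-center saddles were computed for $p=q$ in \cite{GHLP1}, and the SU(2) case was solved in \cite{GHLP2,AH}. At general rank, Ardehali and Hong \cite{AH} expressed the asymptotics in terms of the dominant locus and its 3d partition function.

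Two questions remain: where the dominant locus is, and whether its contribution is nonzero. In this paper we answer both on open subsets of the $W$ wings, at arbitrarily large rank. We also prove the growth comparison requested in \cite{A}, on the whole of the wings and for every $N$.

The results are stated in the rest of this introduction. Section~\ref{sec:est} gives the estimates of the integrand, and Section~\ref{sec:pot} locates its maxima. Sections~\ref{sec:div} and~\ref{sec:nondiv} analyze the integral when $C$ does and does not divide $N$. Section~\ref{sec:open} lists what is left open.

\subsection{Outline of the results}

\subsection*{The integral and the limit}

Write $p=e^{2\pi i\sigma}$, $q=e^{2\pi i\tau}$, $x_{ij}=x_i-x_j$, and
\begin{equation}
\Gamma(z)=\prod_{j,k\ge0}\frac{1-e^{-2\pi iz}p^{j+1}q^{k+1}}{1-e^{2\pi iz}p^jq^k},\qquad
w(x)=\frac{\prod_{a=1}^3\Gamma(\Delta_a+x)}{\Gamma(x)} .
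\end{equation}
The SU($N$) index is an integral over the torus $x_i\in\mathbb R/\mathbb Z$, $\sum_ix_i=0$:
\begin{equation}
\mathcal I=\frac{\mathcal I_1^{\,N-1}}{N!}\int\mathrm d^{N-1}\boldsymbol x\prod_{i\ne j}w(x_{ij}),\qquad
\mathcal I_1=(p;p)(q;q)\prod_a\Gamma(\Delta_a).\label{eq:I}
\end{equation}
We take the CKKN limit $|\beta|\to0$ along the rays
\begin{equation}
\sigma=\frac{i\beta b}{2\pi},\qquad \tau=\frac{i\beta}{2\pi b},\qquad \Delta_a=s_a+r_a\frac{\sigma+\tau}2 .
\end{equation}
Here $\arg\beta$ and $b,s_a,r_a>0$ are fixed, with $\sum s_a=1$ and $\sum r_a=2$. This triangle of $s$ is a $W$ wing for $-\pi/2<\arg\beta<0$, which we assume. The other $W$ wing follows by complex conjugation. We set
\begin{equation}
A=\frac{\pi i}{\sigma\tau},\qquad \Lambda=\mathrm{Re}A>0,\qquad
\mathfrak g_N(s)=\limsup_{|\beta|\to0}\frac{\log|\mathcal I|}{\Lambda},
\end{equation}
and call $\mathfrak g_N$ the growth exponent. Throughout, $c$ is a positive constant that may change from line to line. The sign $\simeq$ means that the ratio of the two sides is $1+O(e^{-c/|\beta|})$.

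\subsection*{The holonomy potential}

Let $\kappa(x)=\{x\}(1-\{x\})(1-2\{x\})$. For a probability measure $\mu$ on $\mathbb R/\mathbb Z$ define
\begin{equation}
G(\mu)=\iint U(x-y)\,\mathrm d\mu(x)\mathrm d\mu(y),\qquad
U(x)=-\frac1{12}\sum_a\big[\kappa(s_a+x)+\kappa(s_a-x)\big].
\end{equation}
The integrand of (\ref{eq:I}) behaves as $e^{A\mathcal E(\boldsymbol x)}$, where
\begin{equation}
\mathcal E(\boldsymbol x)=N^2\,G\Big(\frac1N\sum_i\delta_{x_i}\Big)+s_1s_2s_3 .\label{eq:E}
\end{equation}
In the notation of \cite{A}, $\mathcal E=-2Q_h$. Minimizing the potential means maximizing $\mathcal E$.

Let $\mu_C$ be the uniform measure on the multiples of $1/C$. The Fourier series $\kappa(x)=\frac3{\pi^3}\sum_{n\ge1}n^{-3}\sin2\pi nx$ gives $G(\mu_C)=-\frac1{6C^3}\sum_a\kappa(Cs_a)$. Hence
\begin{equation}
G(\mu_C)=\frac1{C^3}\prod_a\big(1-\{Cs_a\}\big)\quad\text{if }\sum_a\{Cs_a\}=2,\qquad G(\mu_C)\le0\quad\text{otherwise}.\label{eq:GC}
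\end{equation}
The two expectations mentioned in the abstract are as follows.
\begin{itemize}
\item[(i)] There is no completely destructive interference at generic $s$, so that $\mathfrak g_N=\max\mathcal E$ (\cite{A}, and Eq.~(3.4) of \cite{AHL}).
\item[(ii)] The $C$-center configurations suffice at large $N$, so that $\max_\mu G(\mu)=\sup_CG(\mu_C)$ (\cite{AHL}, and Section~2.3 of \cite{AM}).
\end{itemize}

\subsection*{Four results}

Let $\epsilon=\min_as_a$. Up to a permutation, every point of the wing has the form
\begin{equation}
s=\big(\epsilon,\ \gamma-\tfrac\epsilon2,\ 1-\gamma-\tfrac\epsilon2\big),\qquad \tfrac32\epsilon\le\gamma\le\tfrac12 .\label{eq:param}
\end{equation}

\noindent\textbf{Result 1: the fastest growth.} For every $N\ge2$ and every $s$,
\begin{equation}
\mathfrak g_N(s)\ \le\ \frac{N^2}4\,\epsilon^2\Big(\frac12-\epsilon\Big)+s_1s_2s_3\ \le\ \frac{N^2+8}{216}.\label{eq:R1}
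\end{equation}
For even $N$ the first inequality is an equality on the line $\gamma=1/2$, and both are equalities at $s_a=1/3$.

The fastest exponent on the $M$ wings is $(N^2-1)/27$, in units of $|\mathrm{Re}A|$ \cite{A,AH}. The ratio of the two is therefore at most $(N^2+8)/(8N^2-8)$. This equals $1/2$ at $N=2$ and decreases to $1/8$.\\

\noindent\textbf{Result 2: asymptotics in the $C$-center phases.} Let $1\le m\le C/2$ be coprime integers, and put $(m_1,m_2,m_3)=(1,m,C-m)$. There is a nonempty open subset $\Omega_{m/C}$ of the triangle $s_a<m_a/C$, independent of $N$, on which for every $N$ divisible by $C$
\begin{equation}
\mathcal I\simeq\frac{-iN}{C^{5/2}}\exp\left[\frac{\pi i}{\sigma\tau}\left(N^2\prod_{a=1}^3\Big(\frac{m_a}C-\Delta_a\Big)+\Delta_1\Delta_2\Delta_3-\frac{C+1}{12}(\sigma^2+\tau^2)\right)\right].\label{eq:R2}
\end{equation}
The set $\Omega_{1/2}$ contains all permutations of the region
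\begin{equation}
s_1\le s_2\le s_3<\tfrac12,\qquad \tfrac12-s_2\le8\big(\tfrac12-s_3\big).\label{eq:Om2}
\end{equation}
These fill $14/17$ of the area of the central triangle $s_a<1/2$, and include the point $s_a=1/3$ of the unrefined index. For $C\ge3$, the set $\Omega_{m/C}$ contains the points (\ref{eq:param}) with
\begin{equation}
\gamma=\frac mC,\qquad 0<\epsilon\le\min\Big\{\frac4{9C},\frac{10}{C^3}\Big\}.\label{eq:OmC}
\end{equation}

\noindent\textbf{Result 3: expectation (i) is false.} For $s\in\Omega_{m/C}$, and every sufficiently large $N$ not divisible by $C$,
\begin{equation}
\mathfrak g_N(s)<\max_{\boldsymbol x}\mathcal E(\boldsymbol x).\label{eq:R3}
\end{equation}
Moreover, for each odd $N\ge7$ this inequality holds on an open neighborhood of $s_a=1/3$.\\

\noindent\textbf{Result 4: expectation (ii) is false.} Fix $\frac13<\theta<\theta'<\frac12$. As $\epsilon\to0$, for all $\gamma$ outside a set whose measure tends to zero,
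\begin{equation}
\max_\mu G(\mu)\ge\frac{\epsilon^{2+\theta}}{32},\qquad \sup_CG(\mu_C)\le\frac{\epsilon^{2+\theta'}}4 .\label{eq:R4}
\end{equation}
Thus at most points near the edges, all $C$-center configurations are beaten by an arbitrarily large factor.

\subsection*{Final remarks}

\textbf{Scope.} Result~1 settles the growth comparison in Problem~1 of \cite{A}. Result~2 gives the asymptotics on part of the wings only. There it proves the conjecture of \cite{AHL} along multiples of $C$. Result~4 concerns the potential, and in view of Result~3 it does not by itself disprove that conjecture for the index.\\

\noindent\textbf{Origin of the methods.} Section~\ref{sec:pot} uses the Delsarte--Yudin linear programming method, and Hermite interpolation as in \cite{CK}. Clustered ground states have been established for other one-dimensional potentials in \cite{Suto}. The mechanism behind Result~3 is supersymmetry breaking in 3d $\mathcal N=2$ SU$(n)_k$ Chern--Simons theory for $0<k<n$ \cite{srule}, where the sphere partition function \cite{KWY} is known to vanish. Non-contributing Cardy saddles are also discussed in \cite{EFK}. What we show is that this happens at all the dominant saddles, and that it survives the exponentially small corrections, so that the $1/|\beta|^2$ exponent drops.

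\section{The integrand in the Cardy-like limit}\label{sec:est}

Let $\theta(z;\sigma)=\prod_{n\ge0}(1-e^{2\pi iz}p^n)(1-e^{-2\pi iz}p^{n+1})$. We use the standard identities
\begin{equation}
\Gamma(z+\tau)=\theta(z;\sigma)\Gamma(z),\qquad \frac1{\Gamma(x)\Gamma(-x)}=\theta(x;\sigma)\theta(-x;\tau).\label{eq:std}
\end{equation}
Denote the integrand by $Z(\boldsymbol x)=\mathcal I_1^{\,N-1}\prod_{i\ne j}w(x_{ij})$.

\subsection*{A uniform bound}

For $z=x+r(\sigma+\tau)/2$, with $x$ real and $0<r<2$, we have
\begin{equation}
\log\Gamma(z)=\sum_{n\ge1}\frac{e^{2\pi inz}-e^{2\pi in(\sigma+\tau-z)}}{n(1-p^n)(1-q^n)} .
\end{equation}
For $n|\beta|\le1$ the $n$th term is $2i\sin(2\pi nx)/(n^3\beta^2)+O(1/(n^2|\beta|))$. The later terms are $O(e^{-cn|\beta|}/n)$ and sum to $O(1)$. Hence $\log\Gamma(z)=-A\kappa(x)/6+O(1/|\beta|)$, uniformly in $x$.

The Pochhammer symbols and the theta functions of real argument are bounded by $e^{O(1/|\beta|)}$. Since $\sum_a\kappa(s_a)=6s_1s_2s_3$, we obtain uniformly on the torus
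\begin{equation}
|Z(\boldsymbol x)|\le e^{\Lambda\mathcal E(\boldsymbol x)+O(1/|\beta|)},\qquad\text{and so}\qquad \mathfrak g_N\le\max\mathcal E .\label{eq:unif}
\end{equation}

\subsection*{Local estimates}

Narukawa's identity and Rains' estimate (\cite{NR}; see Section~2 of \cite{A}) give the following. Uniformly for $z$ within $O(|\beta|)$ of a compact subset of $(0,1)$,
\begin{equation}
\Gamma(z)=R(z)\exp\Big[-\frac A3X^3+\frac A{12}(1+\sigma^2+\tau^2)X\Big],\qquad X=z-\frac{1+\sigma+\tau}2,\qquad R\simeq1.\label{eq:Nar}
\end{equation}
The modular transformation of the theta function reads
\begin{equation}
\begin{split}
\theta(z;\sigma)&=2\sin\frac{\pi z}\sigma\,\exp\Big[\pi i\Big(z-\frac{z^2}\sigma-\frac{1+\sigma^2}{6\sigma}\Big)\Big]T(z;\sigma),\\
T(z;\sigma)&=\prod_{n\ge1}\big(1-e^{2\pi i(z-n)/\sigma}\big)\big(1-e^{-2\pi i(z+n)/\sigma}\big).
\end{split}\label{eq:T}
\end{equation}
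Combining these with (\ref{eq:std}) gives the exact relation
\begin{equation}
R(z+\tau)/R(z)=\big(1-e^{-2\pi iz/\sigma}\big)\,T(z;\sigma).\label{eq:Rshift}
\end{equation}

Put $\Pi=\Delta_1\Delta_2\Delta_3$ and $\phi=\frac{\pi i}{12}(3+b^2+b^{-2})$. We substitute (\ref{eq:Nar}), (\ref{eq:T}) and the modular transformation of the eta function, and use $\sum\Delta_a=1+\sigma+\tau$. For $x$ near $0$ this gives
\begin{equation}
\mathcal I_1\simeq\frac{2\pi}\beta e^{-A\Pi+\phi},\qquad
w(x)w(-x)\simeq-4\sin\frac{\pi x}\sigma\sin\frac{\pi x}\tau\;e^{A(x^2-2\Pi)+2\phi}.\label{eq:near}
\end{equation}
Near a point $x_0\not\equiv0,\pm s_a$, we apply (\ref{eq:Nar}) to all eight gamma functions after integer shifts. The cubic terms cancel, and
\begin{equation}
w(x)w(-x)\simeq\exp\big[A\,U''(x_0)\,x^2+\text{terms of degree}\le1\big].\label{eq:far}
\end{equation}
Here $U''(x)=3-\sum_a(\{s_a+x\}+\{s_a-x\})$. For $s_1\le1/2$ this equals, modulo 1,
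\begin{equation}
U''(x)=\mathbf 1_{(-s_1,s_1)}(x)-\mathbf 1_{(s_2,s_1+s_2)}(x)-\mathbf 1_{(s_2,s_1+s_2)}(-x).\label{eq:U''}
\end{equation}
The function $U$ is even, continuously differentiable, and has mean zero.

\section{The dominant holonomy configurations}\label{sec:pot}

We will write $U$ as a sum of short-range bumps plus a function with nonpositive Fourier coefficients. The bumps can be bounded pointwise, and the second part can only lower $G$.

\subsection*{An identity for the potential}

Order the phases as $\epsilon=s_1\le s_2\le s_3$. Choose a point $\gamma$ in the interval $(s_2,s_2+\epsilon)$, and let $u=\gamma-s_2$ and $v=\epsilon-u$. We use two choices:
\begin{itemize}
\item the midpoint, $u=v=\epsilon/2$, as in (\ref{eq:param});
\item $\gamma=1/2$, when $s$ lies in the region (\ref{eq:Om2}).
\end{itemize}
In both cases
\begin{equation}
u\ge v\ge\epsilon/9,\qquad \epsilon+u\le\gamma\le1/2.\label{eq:hyp}
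\end{equation}

For $0<\ell\le1/2$, define three functions on $|x|\le1/2$ and extend them periodically:
\begin{equation}
f=\tfrac12(\epsilon-|x|)_+^2,\qquad g=\tfrac12(u-|x|)_+^2+\tfrac12(v-|x|)_+^2,\qquad h=\frac{\epsilon\ell}3\Big(1-\frac{|x|}\ell\Big)_+^3 .
\end{equation}
All three have the same kink at $0$. Our sum of bumps is
\begin{equation}
Y(x)=(f-h)(x)+\tfrac12(h-g)(x-\gamma)+\tfrac12(h-g)(x+\gamma).
\end{equation}
For either choice of $\gamma$, Eq.~(\ref{eq:U''}) gives
\begin{equation}
(U-Y)''(x)=K(x)-\tfrac12K(x-\gamma)-\tfrac12K(x+\gamma),\qquad K(x)=\frac{2\epsilon}\ell\Big(1-\frac{|x|}\ell\Big)_+ .
\end{equation}
Also $\int Y=(\epsilon^3-u^3-v^3)/3=\epsilon uv$. Expanding $U-Y$ in a Fourier series, we get
\begin{equation}
\begin{split}
G(\mu)&=\iint Y(x-y)\,\mathrm d\mu\,\mathrm d\mu-\epsilon uv-\sum_{n\ne0}\omega_n|\hat\mu(n)|^2,\\
\omega_n&=\epsilon\,\frac{\sin^2\pi n\gamma}{\pi^2n^2}\Big(\frac{\sin\pi n\ell}{\pi n\ell}\Big)^2\ge0 .
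\end{split}\label{eq:id}
\end{equation}

\subsection*{The bound (\ref{eq:R1})}

Choose $\ell=\frac3{2\epsilon}(\epsilon^2-uv)$, so that $(f-h)(0)=(h-g)(0)=uv/2$. We claim that
\begin{equation}
Y(x)\le uv/2 .\label{eq:Y}
\end{equation}
To prove this, measure lengths in units of $\epsilon$. Then $u+v=1$ and $\frac98\le\ell<\frac32\le\gamma$.

First, $h-g$ is strictly decreasing on $(0,\ell)$. Its derivative is
\begin{equation}
(u-y)_++(v-y)_+-(1-y/\ell)^2 .
\end{equation}
For $y\le v$ this is negative because $(1-y/\ell)^2>1-2y$. For $y\ge u$ it is clearly negative. For $v\le y\le u$, completing the square bounds it by
\begin{equation}
u-\ell+\frac{\ell^2}4=\frac{(1+3uv)^2}{16}-v<0,
\end{equation}
since $1+3uv<1+3v\le4\sqrt v$ for $\frac19\le v\le1$.

As $Y$ is even, let $x$ lie between $0$ and half the period. Then $x$ is at least as close to $\gamma$ as to $-\gamma$ on the circle, so
\begin{equation}
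Y(x)\le\varphi(x):=(f-h)(x)+(h-g)(x-\gamma).
\end{equation}
For $x\ge1$ the first term is nonpositive. The second is at most $uv/2$, with equality only at $x=\gamma$.

For $0\le x\le1$ we have $\gamma-x\ge u$, so $g$ drops out and
\begin{equation}
\varphi'(x)=-(1-x)+\Big(1-\frac x\ell\Big)^2+\Big(1-\frac{\gamma-x}\ell\Big)_+^2 .
\end{equation}
This derivative is convex, vanishes at $0$, and has slope $1-2/\ell<0$ there. So $\varphi$ first decreases and afterwards can only increase. At the endpoints, $\varphi(0)=uv/2$ and $\varphi(1)\le h(u)=(h-g)(u)<uv/2$. This proves (\ref{eq:Y}).

The argument also shows that $\varphi$ reaches $uv/2$ only at $0$ and $\gamma$. Its second derivatives there are $1-2/\ell$ and $2/\ell-2$, both negative.

Restoring units, (\ref{eq:id}) and (\ref{eq:Y}) give $G(\mu)\le uv(\frac12-\epsilon)$. With the midpoint choice and (\ref{eq:unif}), this is the first inequality in (\ref{eq:R1}). The second follows because $\epsilon^2(\frac12-\epsilon)$ increases on $[0,\frac13]$ and $s_1s_2s_3\le\frac1{27}$. The equality statements follow from (\ref{eq:R2}), which we prove in Section~\ref{sec:div}.

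\subsection*{The $C$-center regions (\ref{eq:Om2}), (\ref{eq:OmC})}

The quantity
\begin{equation}
\mathcal D(\mu)=\iint\sin^2\big(\pi C(x-y)\big)\,\mathrm d\mu\,\mathrm d\mu+\sum_{0<n<C}|\hat\mu(n)|^2
\end{equation}
vanishes exactly on the rotations of $\mu_C$. We \emph{define} $\Omega_{m/C}$ as the set of $s$ with $s_a<m_a/C$ for which there is a $c>0$ such that
\begin{equation}
G(\mu)\le G(\mu_C)-c\,\mathcal D(\mu)\qquad\text{for all }\mu.\label{eq:stab}
\end{equation}
In this triangle $G(\mu_C)=\prod_a(m_a/C-s_a)$, by (\ref{eq:GC}).\\

\noindent\textbf{The case $C=2$.} In the region (\ref{eq:Om2}) take $\gamma=1/2$. The two nondegenerate maxima found above imply $Y\le uv/2-c\sin^22\pi x$. Moreover $\omega_1>0$ and $uv(\frac12-\epsilon)=G(\mu_2)$. So (\ref{eq:id}) gives (\ref{eq:stab}).\\

\noindent\textbf{The case $C\ge3$.} On the segment (\ref{eq:OmC}) we have $u=v=\epsilon/2$ and $\ell=9\epsilon/8\le1/(2C)$. With $y=|x|/\ell$,
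\begin{equation}
\frac{f-h}{\epsilon^2}=\frac18-\frac{63}{128}y^2+\frac38y^3\quad\Big(y\le\frac89\Big),\qquad
\frac{h-g}{\epsilon^2}=\frac18-\frac9{64}y^2-\frac38y^3\quad\Big(y\le\frac49\Big).
\end{equation}
Beyond these ranges, $f-h\le0$ and $h-g=\frac38\epsilon^2(1-y)_+^3$. Both bumps are therefore at most $\frac18\epsilon^2(1-y^2)_+$.

We compare them with the Fej\'er kernel
\begin{equation}
F_C(x)=\Big(\frac{\sin\pi Cx}{C\sin\pi x}\Big)^2=\sum_{|n|<C}\frac{C-|n|}{C^2}e^{2\pi inx}.
\end{equation}
It satisfies $F_C\ge1-\frac13\pi^2C^2x^2\ge1-\frac{\pi^2}{12}y^2$, and also $F_C\ge C^{-2}\sin^2\pi Cx$. Hence $F_C-(1-y^2)_+\ge c\sin^2\pi Cx$, and
\begin{equation}
Y(x)\le\frac{\epsilon^2}8\Big[F_C(x)+\tfrac12F_C(x-\gamma)+\tfrac12F_C(x+\gamma)\Big]-c\sin^2\pi Cx .
\end{equation}
The first term on the right has Fourier coefficients $\omega_n'=\frac{\epsilon^2}{4C^2}(C-|n|)_+\cos^2\pi n\gamma$. For $0<n<C$ we have
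\begin{equation}
n^2(C-n)\le\frac{4C^3}{27},\qquad \cot^2\pi n\gamma\le\frac{C^2}{\pi^2},\qquad \frac{\sin\pi n\ell}{\pi n\ell}\ge\frac2\pi .
\end{equation}
Therefore $\omega_n'/\omega_n\le\pi^2\epsilon C^3/108<1$, and the last term of (\ref{eq:id}) more than absorbs these modes. The constant term left over is $\frac{\epsilon^2}4(\frac1C-\epsilon)=G(\mu_C)$. This proves (\ref{eq:stab}).\\

\noindent\textbf{Openness.} Let $s\in\Omega_{m/C}$, and let $\delta U$ be the change of $U$ under a small change of $s$. It is small in the $C^1$ norm. By (\ref{eq:U''}), $\delta U''=0$ on a fixed neighborhood of the multiples of $1/C$.

There is a unique even trigonometric polynomial $H$ of degree less than $C$ that matches $\delta U$ and $\delta U'$ at these points. Indeed, there are $C$ unknowns and $C$ independent conditions, and a nonzero $H$ cannot have $C$ double zeros. The coefficients of $H$ are $o(1)$, and Taylor's theorem gives $|\delta U-H|\le o(1)\sin^2\pi Cx$. Hence $G(\mu)-G(\mu_C)$ changes by at most $o(1)\mathcal D(\mu)$, uniformly in $\mu$, and (\ref{eq:stab}) persists.

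\subsection*{Quasi-periodic configurations and (\ref{eq:R4})}

We first bound the $C$-center values. Suppose $G(\mu_C)>0$, and let $e_a=1-\{Cs_a\}$. By (\ref{eq:GC}), $e_2+e_3=\{C\epsilon\}\le C\epsilon$. This has two consequences:
\begin{equation}
G(\mu_C)\le\frac{\epsilon^2}{4C},\qquad \mathrm{dist}(C\gamma,\mathbb Z)\le\frac{C\epsilon}2 .
\end{equation}
The $\gamma$ that satisfy the second condition for some $C\le\epsilon^{-\theta'}$ have measure at most $\epsilon^{1-2\theta'}$, which tends to zero. For all other $\gamma$, the second inequality in (\ref{eq:R4}) holds.

Next, let $\ell\to0$ in (\ref{eq:id}), with $u=v$:
\begin{equation}
\begin{split}
G(\mu)&=\iint\big[f(x-y)-g(x-y-\gamma)\big]\mathrm d\mu\,\mathrm d\mu-\frac{\epsilon^3}4-\epsilon\Sigma,\\
\Sigma&=\sum_{n\ne0}\frac{\sin^2\pi n\gamma}{\pi^2n^2}|\hat\mu(n)|^2 .
\end{split}
\end{equation}
The Fourier coefficients of $g$ are $(\pi n\epsilon-\sin\pi n\epsilon)/(2\pi^3n^3)\ge0$. Removing the shift by $\gamma$ can therefore only increase the integral of $g$. Since $f\ge g$ and $(f-g)(0)=\epsilon^2/4$, we find
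\begin{equation}
G(\mu)\ge\frac{\epsilon^2}4\sum_x\mu(\{x\})^2-\frac{\epsilon^3}4-\epsilon\Sigma .\label{eq:low}
\end{equation}

Now take a chain of clusters with spacing $\gamma$ and tapering weights:
\begin{equation}
\mu=\sum_{|j|<L}\frac{L-|j|}{L^2}\,\delta_{j\gamma},\qquad L=\lfloor\epsilon^{-\theta}\rfloor .\label{eq:chain}
\end{equation}
It has fewer than $2L$ atoms, so $\sum_x\mu(\{x\})^2\ge1/(2L)$. Also $\hat\mu(n)=F_L(n\gamma)$, which gives
\begin{equation}
\Sigma\le\frac1{L^4}\sum_{n\ne0}\frac{\min\{L^2,\sin^{-2}\pi n\gamma\}}{\pi^2n^2}.
\end{equation}

Pick $t\in(\frac12,1)$ with $t/(1+t)<\theta$, which is possible because $\theta>\frac13$. The $t$th power is subadditive, the sum $\sum n^{-2t}$ converges, and $\int_0^1\min\{L^2,\sin^{-2}\pi n\gamma\}^t\,\mathrm d\gamma=O(L^{2t-1})$. Hence $\int_0^1\Sigma^t\,\mathrm d\gamma=O(L^{-2t-1})$.

By Markov's inequality, $\Sigma\le\epsilon/(16L)$ outside a set of measure $O(L^{-1-t}\epsilon^{-t})$, which tends to zero. Once $\epsilon L\le1/8$, Eq.~(\ref{eq:low}) gives $G(\mu)\ge\epsilon^2/(32L)$. This completes the proof of (\ref{eq:R4}). Since empirical measures approximate any $\mu$, we have $N^{-2}\max\mathcal E\to\max G$, so the result applies to the large-$N$ holonomy potential.

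\section{Partial deconfinement ($C$ divides $N$)}\label{sec:div}

\subsection*{Fluctuations around $C$ clusters}

Let $s\in\Omega_{m/C}$. Suppose that $n_l$ holonomies lie near $x_0+l/C$, for $l\in\mathbb Z_C$. Split their displacements into a mean $\eta_l$ and a traceless part $\xi^{(l)}$.

At the multiples of $1/C$, Eq.~(\ref{eq:U''}) gives $U''(l/C)=\delta_{l,0}-\delta_{l,m}-\delta_{l,-m}$. So $\mathcal E$ is locally a quadratic polynomial. Its linear part involves only the $\eta_l$, and its quadratic part is
\begin{equation}
-\sum_lk_l\,|\xi^{(l)}|^2-\sum_ln_ln_{l+m}(\eta_l-\eta_{l+m})^2,\qquad k_l=n_{l+m}+n_{l-m}-n_l .\label{eq:quad}
\end{equation}
By (\ref{eq:near}) and (\ref{eq:far}), $A$ times this form appears in the exponent of $Z$. The integer $k_l$ is the Chern--Simons level of the $l$th cluster.

Each cluster also carries a factor $V(\xi/\sigma)V(\xi/\tau)$, where
\begin{equation}
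V(\xi)=\prod_{i<j}2i\sin\pi\xi_{ij}=\sum_{\mathsf w\in S_n}\mathrm{sgn}(\mathsf w)\,e^{2\pi i\,\mathsf w\rho\cdot\xi}\label{eq:Weyl}
\end{equation}
and $\rho$ is the Weyl vector of SU($n$), with $|\rho|^2=n(n^2-1)/12$.

\subsection*{The asymptotics (\ref{eq:R2})}

Let $N=Cd$. By (\ref{eq:stab}), the maxima of $\mathcal E$ are exactly the $C$-center configurations. The constraint $\sum x_i=0$ leaves $d$ of them, each with $N!/(d!)^C$ orderings. By (\ref{eq:unif}), the complement of small neighborhoods of these points contributes at most $\exp(\Lambda\max\mathcal E-c/|\beta|^2)$.

Near a maximum, the linear terms coming from (\ref{eq:far}) cancel, because $w(x)w(-x)$ is even and the clusters have equal size. Thus
\begin{equation}
Z\simeq Z_*\,e^{-Ad^2\sum_l(\eta_l-\eta_{l+m})^2}\prod_le^{-Ad|\xi^{(l)}|^2}V(\xi^{(l)}/\sigma)V(\xi^{(l)}/\tau),\label{eq:Zloc}
\end{equation}
with
\begin{equation}
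Z_*=\mathcal I_1^{\,N-1}\,e^{Cd(d-1)(\phi-A\Pi)}\prod_{l=1}^{C-1}w(l/C)^{Cd^2}.
\end{equation}

To evaluate $Z_*$ we use the multiplication formula $\prod_{l=0}^{C-1}\Gamma(z+l/C;\sigma,\tau)=\Gamma(Cz;C\sigma,C\tau)$. Since $w(x)\sim\mathcal I_1(1-e^{2\pi ix})$ as $x\to0$, it gives
\begin{equation}
\prod_{l=1}^{C-1}w(l/C)=C\,\frac{\mathcal I_1(C\sigma,C\tau,C\Delta)}{\mathcal I_1(\sigma,\tau,\Delta)}\simeq e^{A\Pi+CA\Pi_C-2\phi},\qquad \Pi_C=\prod_a\Big(\frac{m_a}C-\Delta_a\Big).
\end{equation}
In the numerator, the parameters $C\Delta_a-m_a$ lie on the opposite wing. The complex conjugate of (\ref{eq:near}) applies there, and differs from it only by $\phi\to-\phi$. We conclude that
\begin{equation}
Z_*\simeq\Big(\frac{2\pi}\beta\Big)^{N-1}\exp\big[A(N^2\Pi_C+\Pi)-(Cd^2+1)\phi\big].\label{eq:Zstar}
\end{equation}

The remaining integrals are Gaussian. We use Euclidean measures, in terms of which $\mathrm d^{N-1}\boldsymbol x$ carries a factor $N^{-1/2}$. Note that $\sqrt{\pi/A}=e^{\pi i/4}\beta/2\pi$. By (\ref{eq:Weyl}), one cluster gives
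\begin{equation}
\begin{split}
\frac1{d!}\int e^{-Ad|\xi|^2}V(\xi/\sigma)V(\xi/\tau)\,\mathrm d\xi
&=\Big(\frac\pi{Ad}\Big)^{\frac{d-1}2}e^{\pi i(b^2+b^{-2})|\rho|^2/d}\,V(\rho/d)\\
&=\sqrt d\,\Big(\frac\beta{2\pi}\Big)^{d-1}e^{(d^2-1)\phi},
\end{split}\label{eq:CS}
\end{equation}
where we used $V(\rho/d)=i^{d(d-1)/2}d^{d/2}$.

In the orthonormal coordinates $\sqrt d\,\eta_l$, the form for the cluster means is $d$ times the Laplacian of a $C$-cycle. The nonzero eigenvalues of that Laplacian have product $C^2$. The integral over the means is therefore
\begin{equation}
\frac1C\Big(\frac\pi{Ad}\Big)^{\frac{C-1}2}.\label{eq:ab}
\end{equation}

Multiplying $d\,N^{-1/2}$, (\ref{eq:Zstar}), the $C$th power of (\ref{eq:CS}), and (\ref{eq:ab}) gives (\ref{eq:R2}). To control the error, rescale the displacements by $|\beta|$. This shows that the integral of the modulus of (\ref{eq:Zloc}) exceeds the modulus of its integral only by a constant factor. The relative error thus remains $O(e^{-c/|\beta|})$.

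As a check, set $N=C=2$ and $\sigma=\tau$. The constant factor in (\ref{eq:R2}) becomes $-1/(2\sqrt2)$, in agreement with the Bethe Ansatz result in Eq.~(3.25) of \cite{GHLP2}.

\section{Destructive interference ($C$ does not divide $N$)}\label{sec:nondiv}

We first show that every maximum of $\mathcal E$ contains a cluster with $0<k_l<n_l$. We then show that such a cluster cancels the contribution of the maximum.

\subsection*{The maxima have a cluster of low level}

Let $s\in\Omega_{m/C}$. Place $\lfloor N/C\rfloor$ or $\lceil N/C\rceil$ holonomies at each point of a rotated copy of $\mathbb Z/C$. The terms linear in $n_l-N/C$ cancel, so this configuration has $N^2G=N^2G(\mu_C)+O(1)$. By (\ref{eq:stab}), every maximum then has $N^2\mathcal D=O(1)$.

It follows that $\sum_i\sin^2\pi Cx_{ij}=O(1/N)$ for some $j$. So every holonomy is within $O(N^{-1/2})$ of $x_j+\mathbb Z/C$, and by Cauchy--Schwarz these distances sum to $O(1)$. The second term of $\mathcal D$ now gives $\sum_ln_le^{2\pi inl/C}=O(1)$ for $0<n<C$. Hence $n_l=N/C+O(1)$.

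For large $N$, the expansion (\ref{eq:quad}) therefore applies, with all $k_l>0$. Each maximum is isolated and has $\xi^{(l)}=0$. The $n_l$ are not all equal, and $m$ generates $\mathbb Z_C$. So some largest cluster $l$ has a smaller neighbor $l\pm m$, and for that cluster $0<k_l<n_l$.\\

At $s_a=1/3$ we can make the range of $N$ explicit. There $U+\frac1{27}$ equals $x^2/2$ on $[0,\frac13]$, and $\frac1{12}-(\frac12-x)^2$ on $[\frac13,\frac12]$. We have
\begin{equation}
U(x)+\frac1{27}\le\frac{\sin^2\pi x}{12}-\frac{\sin^22\pi x}{288}=\frac{\sin^2\pi x\,(5+\sin^2\pi x)}{72},
\end{equation}
with equality only at $x\equiv0,\frac12$. This is checked on three intervals:
\begin{itemize}
\item on $[0,\frac14]$, use $\sin^2\pi x\ge8x^2$;
\item on $[\frac14,\frac13]$, use $\sin^2\pi x\ge\max\{\frac{27}4x^2,\frac12\}$;
\item on $[\frac13,\frac12]$, the right side is at least $\frac1{12}-\frac{7\pi^2}{72}(\frac12-x)^2$.
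\end{itemize}

Let $P_n=\sum_je^{2\pi inx_j}$. Rotate the configuration so that $P_2\ge0$, and set $S=\sum_j\sin^22\pi x_j=(N-P_2)/2$. Summing the inequality over all pairs gives
\begin{equation}
\sum_{i,j}\Big(U(x_{ij})+\frac1{27}\Big)\le\frac1{24}\Big[N^2-|P_1|^2-\frac{S(N-S)}6\Big].
\end{equation}
Let $N\ge7$ be odd. If $S\ge1$, then $S(N-S)\ge6$. If $S\le1$, then $N-S\ge6$ and
\begin{equation}
|P_1|\ge1-\sum_j\big(1-|\cos2\pi x_j|\big)\ge\sqrt{1-S}.
\end{equation}
The first step uses that $N$ is odd, and the second that $1-\sqrt{1-t}$ is superadditive.

In both cases the bracket is at most $N^2-1$. The resulting bound is attained only by two antipodal clusters of sizes $(N\pm1)/2$. The larger one has level $(N-3)/2$, which is positive and less than its size. By (\ref{eq:quad}), the maxima keep this form when $s$ is varied slightly.

\subsection*{The cancellation (\ref{eq:R3})}

Fix a maximum, and a cluster in it of size $n$ and level $0<k<n$. Let $\xi$ be the traceless displacement of this cluster. We integrate over $|\xi|<\delta$, holding the other coordinates fixed within $\delta$ of the maximum. All bounds below are uniform in those coordinates.

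By Section~\ref{sec:est} we have exactly
\begin{equation}
Z=Z_0\,V(\xi/\sigma)\,\Psi(\xi),\qquad \Psi(\xi)=e^{-Ak\,\xi\cdot\xi}\,V(\xi/\tau)\,\chi(\xi).
\end{equation}
Here $Z_0$ does not depend on $\xi$, and $|Z_0|\le e^{\Lambda\max\mathcal E+O(1/|\beta|)}$. The function $\chi\simeq1$ is the product of all the $\xi$-dependent factors $R^{\pm1}$ and $T$. It is holomorphic and symmetric under $S_n$.

Replacing $\chi$ by $1$ would prove a cancellation only to relative order $e^{-c/|\beta|}$, which does not affect $\mathfrak g_N$. We therefore keep $\chi$, and use its difference equation.

Let $\alpha$ be a root of SU($n$). The factors $T(\cdot\,;\tau)$ are $\tau$-periodic. By (\ref{eq:T}) and (\ref{eq:Rshift}), the ratio $\chi(\xi+\tau\alpha)/\chi(\xi)$ is then a product of factors
\begin{equation}
\big(1-\zeta e^{2\pi i\nu\cdot\xi/\sigma}\big)^{\pm1},\qquad |\nu|\le\sqrt2,\qquad \sum|\zeta|\le e^{-c_1/|\beta|}.
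\end{equation}
Each $\nu$ lies in the weight lattice, and $c_1>0$ does not depend on $\delta$ when $\delta$ is small. Put $t=e^{c_1/(2|\beta|)}$. Expanding the product gives
\begin{equation}
\frac{\chi(\xi+\tau\alpha)}{\chi(\xi)}=1+\sum_\nu c_\nu e^{2\pi i\nu\cdot\xi/\sigma},\qquad \sum_\nu|c_\nu|\,t^{|\nu|}=o(1).\label{eq:ratio}
\end{equation}

Choose $\delta$ so small that $|e^{2\pi i\lambda\cdot\xi/\sigma}|\le t^{|\lambda|}$ for $|\xi|\le\delta$. For $\lambda$ in the weight lattice, define
\begin{equation}
J_\lambda=\int_{|\xi|<\delta}\Psi(\xi)\,e^{2\pi i\lambda\cdot\xi/\sigma}\,\mathrm d\xi,\qquad M=\sup_\lambda t^{-|\lambda|}|J_\lambda|<\infty .
\end{equation}
The $J_\lambda$ are antisymmetric under $S_n$, and $\int Z\,\mathrm d\xi=n!\,Z_0J_\rho$.

Now shift the contour by $\tau\alpha$. The factor $V(\xi/\tau)$ is unchanged, so
\begin{equation}
J_\lambda=e^{2\pi i(\lambda\cdot\alpha-k)\tau/\sigma}\Big(J_{\lambda-k\alpha}+\sum_\nu c_\nu J_{\lambda-k\alpha+\nu}\Big)+B_\lambda .\label{eq:rec}
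\end{equation}
The prefactor is a phase, because $\tau/\sigma$ is real. The boundary term $B_\lambda$ is an integral over $\{|\xi|=\delta\}+[0,1]\tau\alpha$. It obeys
\begin{equation}
|B_\lambda|\le t^{|\lambda|}B,\qquad B=e^{-\Lambda k\delta^2+O(1/|\beta|)}.
\end{equation}

If two entries of $\lambda$ coincide, then $J_\lambda=0$. Otherwise choose $\alpha$ to maximize $L=\lambda\cdot\alpha$. The entries of $\lambda$ differ by nonzero integers, so $L\ge n-1\ge k$. This is where $k<n$ enters. There are two cases.
\begin{itemize}
\item If $L=k$, then $\lambda-k\alpha$ is the Weyl reflection of $\lambda$, and the phase in (\ref{eq:rec}) is $1$. So $J_{\lambda-k\alpha}=-J_\lambda$, and $2|J_\lambda|\le t^{|\lambda|}(o(1)M+B)$.
\item If $L>k$, then $|\lambda|^2-|\lambda-k\alpha|^2=2k(L-k)\ge L\ge|\lambda|/\sqrt n$. So $|\lambda-k\alpha|\le|\lambda|-1/(2\sqrt n)$. Since $t\to\infty$, we get $|J_\lambda|\le t^{|\lambda|}(o(1)M+B)$.
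\end{itemize}
The $o(1)$ terms are uniform in $\lambda$. Hence $M\le o(1)M+B$, so $M\le2B$ for small $|\beta|$. Therefore
\begin{equation}
\Big|\int_{|\xi|<\delta}Z\,\mathrm d\xi\Big|\le\exp\big[\Lambda(\max\mathcal E-k\delta^2)+O(1/|\beta|)\big].
\end{equation}

We apply this bound near each of the finitely many maxima. On the rest of the torus $\mathcal E\le\max\mathcal E-c$, and we use (\ref{eq:unif}). This proves (\ref{eq:R3}).

\section{Summary and open problems}\label{sec:open}

We have shown that, at every rank, the fastest growth of the SU($N$) $\mathcal N=4$ index on the $W$ wings is slower than on the $M$ wings. The bound is sharp for even $N$.

On the open sets $\Omega_{m/C}$, the behavior at large rank depends on $N$ modulo $C$. If $C$ divides $N$, the index is given by (\ref{eq:R2}). Otherwise it grows strictly more slowly than the maximum of its integrand, and we have not determined the true exponent.

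\begin{description}
\item[Problem 1)] Find $\mathfrak g_N$ on $\Omega_{m/C}$ when $C$ does not divide $N$. By (\ref{eq:unif}) and (\ref{eq:stab}), it is at most $N^2G(\mu_C)+s_1s_2s_3$. A matching lower bound up to $o(N^2)$ would prove the conjecture of \cite{AHL} on these sets for all $N$.
\end{description}

Near the edges of the wings, Result~4 leaves two possibilities. Either the conjecture of \cite{AHL} fails for the index, or destructive interference lowers the exponent at order $N^2$. In the chain (\ref{eq:chain}) the central cluster is heavier than its neighbors, as in Section~\ref{sec:nondiv}. This suggests the second possibility, but does not prove it.

\begin{description}
\item[Problem 2)] Decide whether $\mathfrak g_N\le N^2\sup_CG(\mu_C)+o(N^2)$ holds on the whole of the $W$ wings. Our cancellation argument is local. It would have to be extended to lower critical points, including those on the walls $x_{ij}=\pm s_a$.
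\end{description}

\begin{thebibliography}{99}

\bibitem{KMMR} J.~Kinney, J.~Maldacena, S.~Minwalla and S.~Raju, \emph{An index for 4 dimensional super conformal theories}, hep-th/0510251; C.~R\"omelsberger, \emph{Counting chiral primaries in $\mathcal N=1$, $d=4$ superconformal field theories}, hep-th/0510060.

\bibitem{HHZ} S.~M.~Hosseini, K.~Hristov and A.~Zaffaroni, \emph{An extremization principle for the entropy of rotating BPS black holes in AdS$_5$}, arXiv:1705.05383; A.~Cabo-Bizet, D.~Cassani, D.~Martelli and S.~Murthy, \emph{Microscopic origin of the Bekenstein-Hawking entropy of supersymmetric AdS$_5$ black holes}, arXiv:1810.11442.

\bibitem{CKKN} S.~Choi, J.~Kim, S.~Kim and J.~Nahmgoong, \emph{Large AdS black holes from QFT}, arXiv:1810.12067.

\bibitem{BM} F.~Benini and P.~Milan, \emph{Black holes in 4d $\mathcal N=4$ super-Yang-Mills}, arXiv:1812.09613.

\bibitem{A} A.~Arabi Ardehali, \emph{Cardy-like asymptotics of the 4d $\mathcal N=4$ index and AdS$_5$ blackholes}, arXiv:1902.06619.

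\bibitem{Honda} M.~Honda, \emph{Quantum black hole entropy from 4d supersymmetric Cardy formula}, arXiv:1901.08091.

\bibitem{GHLP1} A.~Gonz\'alez Lezcano, J.~Hong, J.~T.~Liu and L.~A.~Pando Zayas, \emph{Sub-leading structures in superconformal indices: subdominant saddles and logarithmic contributions}, arXiv:2007.12604.

\bibitem{AM} A.~Arabi Ardehali and S.~Murthy, \emph{The 4d superconformal index near roots of unity and 3d Chern-Simons theory}, arXiv:2104.02051.

\bibitem{AH} A.~Arabi Ardehali and J.~Hong, \emph{Decomposition of BPS moduli spaces and asymptotics of supersymmetric partition functions}, arXiv:2110.01538.

\bibitem{AHL} A.~Arabi Ardehali, J.~Hong and J.~T.~Liu, \emph{Asymptotic growth of the 4d $\mathcal N=4$ index and partially deconfined phases}, arXiv:1912.04169.

\bibitem{GHLP2} A.~Gonz\'alez Lezcano, J.~Hong, J.~T.~Liu and L.~A.~Pando Zayas, \emph{The Bethe-Ansatz approach to the $\mathcal N=4$ superconformal index at finite rank}, arXiv:2101.12233.

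\bibitem{CK} H.~Cohn and A.~Kumar, \emph{Universally optimal distribution of points on spheres}, J. Amer. Math. Soc. \textbf{20} (2007) 99.

\bibitem{Suto} A.~S\"ut\H{o}, \emph{Superimposed particles in 1D ground states}, arXiv:1009.0431; R.~Edwin, \emph{Distribution of points on the real line under a class of repulsive potentials}, arXiv:2405.11428.

\bibitem{srule} O.~Bergman, A.~Hanany, A.~Karch and B.~Kol, \emph{Branes and supersymmetry breaking in three dimensional gauge theories}, hep-th/9908075; K.~Ohta, \emph{Supersymmetric index and s-rule for type IIB branes}, hep-th/9908120.

\bibitem{KWY} A.~Kapustin, B.~Willett and I.~Yaakov, \emph{Exact results for Wilson loops in superconformal Chern-Simons theories with matter}, arXiv:0909.4559.

\bibitem{EFK} A.~Eghrari, M.~Fazzi and K.~Krawczyk, \emph{Black hole entropy from the Bethe--Cardy map}, arXiv:2612.35637.

\bibitem{NR} A.~Narukawa, \emph{The modular properties and the integral representations of the multiple elliptic gamma functions}, Adv. Math. \textbf{189} (2004) 247; E.~M.~Rains, \emph{Limits of elliptic hypergeometric integrals}, Ramanujan J. \textbf{18} (2009) 257.

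\end{thebibliography}

\end{document}
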